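\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathscr D_c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sG}{\mathsf G}
\newcommand{\sE}{\mathsf E}
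\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stability of Dirac--Coulomb ground states]{Linear Stability and Exponentially Long Orbital Stability of Ground States for the Dirac--Coulomb System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41; 35B35; 37K45}
\keywords{Dirac--Coulomb system; ground state; orbital stability; indefinite energy; local smoothing}

\begin{abstract}
We consider the dynamics of the Dirac--Coulomb system
$$\ii\partial_tu=\D u-\bigl(|x|^{-1}\ast|u|^2\bigr)u$$
in $\R^3$ near its ground states of unit charge, for large $c$. The energy has infinitely many negative directions at these states. We prove that the linearized flow is nevertheless bounded for all times, modulo the symmetry directions. For the nonlinear flow, we prove that every spherically symmetric perturbation of small size $\varepsilon$ in the energy space remains of size $O(\varepsilon)$ for $|t|\le\varepsilon^{-\kappa c^2}$. The constants do not depend on $c$, and no spectral or Fermi golden rule hypothesis is made.
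\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Dirac fermion that polarizes the medium around it, or that feels its own Newtonian gravitational field, is modelled by the attractive Dirac--Coulomb system \cite{CZ}
\begin{equation}\label{eq:DC}
 \ii\partial_tu=\D u-V[u]u,\qquad V[u]:=|x|^{-1}\ast|u|^2,\qquad u:\R\times\R^3\to\C^4 .
\end{equation}
We have scaled Planck's constant, the coupling constant and the particle mass to $1$. Thus
\[
 \D=-\ii c\,\alpha\cdot\nabla+c^2\beta,\qquad
 \alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
 \beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},
\]
where $c$ is the speed of light and $\sigma_j$ are the Pauli matrices. The flow conserves the charge $\|u\|_{L^2}^2$ and the energy
\[
 \mathcal E_c(u)=\jb{u,\D u}-\frac12\int_{\R^3}V[u]|u|^2\dd x .
\]

Polarons correspond to standing waves $e^{-\ii\omega_ct}u_c(x)$ of unit charge. Since $\mathcal E_c$ is unbounded from below at fixed charge, ground states are defined by a min-max principle, see \cite{Nolasco,CGZ}. Chen, Guo and Zeng \cite{CGZ} proved that for large $c$ they form one nondegenerate orbit of the symmetry group. This orbit consists of the translates of the spinors
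\begin{equation}\label{eq:gs}
 u_{c,\xi}(x)=\binom{F_c(|x|)\,\xi}{-\ii c^{-1}G_c(|x|)(\sigma\cdot\widehat x)\,\xi},\qquad \xi\in\C^2,
\end{equation}
with $|\xi|=1$. The profiles $F_c,G_c$ are real.

Whether these waves can be observed depends on their stability under \eqref{eq:DC}. In the limit $c=\infty$ one obtains the Choquard--Pekar equation. Its ground state minimizes the energy \cite{Lieb}, so it is orbitally stable \cite{CL}. For finite $c$ this argument is not available, nor is that of \cite{GSS}. The Hessian is coercive in the positive energy directions transverse to the orbit and the charge constraint \cite{CGZ}, but it is negative on an infinite-dimensional space. The conservation laws therefore allow the polaron to excite itself by emitting waves of negative energy.

For this reason most stability results on Dirac solitary waves concern the spectrum of the linearization. Comech and Zubkov \cite{CZ} gave an argument for the absence of unstable eigenvalues for \eqref{eq:DC} near the nonrelativistic limit. Boussa\"id and Comech \cite{BC} proved this property for a class of Soler models. On the nonlinear side, orbital stability is known for the integrable massive Thirring model in one dimension \cite{PS}. Asymptotic stability has been studied for small waves in an external potential \cite{Boussaid} and, in one dimension, under spectral assumptions \cite{CPS}. For translation invariant models in three dimensions, the closest result is that of Boussa\"id and Cuccagna \cite{BCu}. They obtain asymptotic stability under symmetric $H^4$ perturbations, assuming among other things finitely many internal modes, nonresonance conditions and a Fermi golden rule. Such an approach is poorly suited to \eqref{eq:DC}, where the Coulomb tail of $V[u_c]$ binds infinitely many states. We refer to \cite{CRR} for a recent account. We are not aware of any earlier nonlinear stability theorem for \eqref{eq:DC}, or of a uniform bound for its linearized flow.

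To state our results, put $u_c:=u_{c,\mathbf e_1}$, $V_c:=V[u_c]$, and
\[
 H:=\D-\omega_c,\qquad \|u\|_c:=\bigl\||H|^{1/2}u\bigr\|_{L^2}.
\]
For each fixed $c$ this norm is equivalent to that of the energy space $H^{1/2}(\R^3,\C^4)$. We write $\dist_c$ for the corresponding distance. Let $\cT_c$ be the six-dimensional real tangent space at $u_c$ to the orbit of ground states. The linearization of \eqref{eq:DC} at $e^{-\ii\omega_ct}u_c$ is
\begin{equation}\label{eq:lin}
 \ii\partial_t\eta=(H-V_c-\cK)\eta,\qquad \cK\eta:=2\bigl(|x|^{-1}\ast\Re(u_c^\dagger\eta)\bigr)u_c .
\end{equation}
The first theorem requires no symmetry of the perturbation.

\begin{theorem}\label{thm:lin}
There exist $c_0,K>0$ such that, for $c\ge c_0$, every solution $\eta\in C(\R,H^{1/2})$ of \eqref{eq:lin} satisfies
\[
 \sup_{t\in\R}\dist_c(\eta(t),\cT_c)\le K\dist_c(\eta(0),\cT_c).
\]
In particular, the linearized flow grows at most linearly, and the spectrum of its generator lies on the imaginary axis.
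\end{theorem}

We call a spinor \emph{spherically symmetric} if it has the form
\[
 \binom{F(|x|)}{-\ii(\sigma\cdot\widehat x)G(|x|)},\qquad F,G:(0,\infty)\to\C^2 .
\]
This class is invariant under \eqref{eq:DC}. It contains the set of ground states centered at the origin,
\[
 \cO_c:=\{u_{c,\xi}:|\xi|=1\}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
There exist $c_0,\varepsilon_0,\kappa,K>0$ with the following property. Let $c\ge c_0$ and $0<\varepsilon\le\varepsilon_0$. Let $u_0\in H^{1/2}(\R^3,\C^4)$ be spherically symmetric, with $\dist_c(u_0,\cO_c)\le\varepsilon$. Then the solution of \eqref{eq:DC} with $u(0)=u_0$ exists for $|t|\le\varepsilon^{-\kappa c^2}$, and
\[
 \dist_c(u(t),\cO_c)\le K\varepsilon\qquad\text{for }\ |t|\le\varepsilon^{-\kappa c^2}.
\]
\end{theorem}

\begin{remark*}
For fixed $\varepsilon$ the stability time is exponential in $c^2$. The perturbation need not be localized or smooth, and it may contain negative energy waves.

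The exponent has the order suggested by counting resonances. The frequencies of the trapped oscillations are of order one, and the negative continuum is at distance about $2c^2$ from $\omega_c$. So only harmonics of order comparable to $c^2$ reach it. We do not prove that the time scale is optimal. Nonlinear stability for all times, and Theorem~\ref{thm:main} without symmetry, are left open.
\end{remark*}

Both proofs bound the negative energy directly, and then use the conservation laws and the coercivity from \cite{CGZ}. We never show that the oscillations of the polaron decay. The negative energy is carried by time frequencies below $-c^2$. At these frequencies the Coulomb field is repulsive, and a Morawetz identity gives local smoothing, including at the threshold.

In the nonlinear problem, the undamped oscillations generate high time frequencies, which must be shown to be very small. We construct an approximation of the high frequency part of the solution which is analytic in time and decays in space. It is obtained by integrating the radial equation \emph{inwards from infinity}, so it fails to solve the equation near the origin. The key point is that this defect is bounded in $L^2(\R_t)$ independently of the length of the time interval. Indeed, a larger defect would produce more radiation than the solution can contain.

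Several ingredients are classical. The multiplier method is due to Morawetz \cite{Morawetz}, and its use for the squared Dirac operator follows \cite{BDF}. The fact that a source with no radiating component has a decaying response goes back to Agmon \cite{Agmon}. Exponentially small coupling of slow and fast analytic motions is the principle behind Neishtadt's theorem \cite{Neishtadt} and the long time stability of lattice breathers \cite{Bambusi}.

Section~\ref{sec:pre} contains the variational estimates and some tools on time frequencies. In Section~\ref{sec:lin} we establish local smoothing and Theorem~\ref{thm:lin}. Section~\ref{sec:nonlin} is devoted to Theorem~\ref{thm:main}.

\subsection*{Notations}
\begin{itemize}[leftmargin=2em]
\item $r=|x|$, $\widehat x=x/r$ and $\jb x=(1+r^2)^{1/2}$. The lower two components of a spinor $u$ are denoted by $u_\downarrow$.
\item $\jb{\cdot,\cdot}$ is the $L^2$ product, antilinear in the first entry, and $\jb{\cdot,\cdot}_\R$ is its real part. Orthogonality refers to the real product.
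\item $P^\pm$ are the positive and negative spectral projections of $\D$, and $\lambda_c:=c^2-\omega_c$.
\item $L:=\ii\partial_t-H$. From now on we replace $u$ by $e^{\ii\omega_ct}u$. Then \eqref{eq:DC} reads $Lu+V[u]u=0$, and the elements of $\cO_c$ are stationary solutions.
\item For functions of $(t,x)$, $\|\cdot\|$ is the norm of $L^2(\R\times\R^3)$, and $L^pL^2:=L^p(\R_t,L^2_x)$. We put $\|F\|_\pm:=\|\jb x^{\pm1}F\|$ and $\Delta_sF:=F(\cdot+s)-F$.
\item A function $p(\tau)$ is identified with the multiplier $p(\ii\partial_t)$. The \emph{spectrum} of a function of $(t,x)$ is its support in the time frequency $\tau$.
\item $\chi\in C_c^\infty(-2,2)$ is even, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.
\item The number $c$ is always large. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $c$ and of the parameters introduced below. Dependence on a parameter is displayed, as in $C(r_0)$.
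\end{itemize}

\section{Preliminary results}\label{sec:pre}

Let $\cS(u):=\mathcal E_c(u)-\omega_c\|u\|_{L^2}^2$. Ground states are critical points of $\cS$, and the quadratic part of $\cS$ at $u_c$ is
\[
 \mathfrak q_c(\eta)=\jb{\eta,(H-V_c-\cK)\eta}_\R .
\]
We use the following facts.

\begin{proposition}[{\cite[Theorems 1.1 and 1.2, Lemma 2.14]{CGZ}}]\label{prop:CGZ}
For large $c$, the ground states are the translates of the elements of $\cO_c$. Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item As $c\to\infty$, $\lambda_c\to\lambda_\infty>0$. In every $H^s$, the function $c(u_c)_\downarrow$ is bounded and $F_c(|x|)\to Q$, where $Q>0$ is the Choquard--Pekar ground state.
\item $\cT_c$ is spanned over $\R$ by $\partial_1u_c,\partial_2u_c,\partial_3u_c$ and the $u_{c,\xi}$ with $\xi=\ii\mathbf e_1,\mathbf e_2,\ii\mathbf e_2$. It is orthogonal to $u_c$ and is annihilated by $H-V_c-\cK$.
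\item If $\eta=P^+\eta\in H^{1/2}$ is orthogonal to $u_c$ and $\cT_c$, then $\mathfrak q_c(\eta)\gtrsim\|\eta\|_c^2$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:basic}
We have
\begin{gather}
 \|u\|_{H^{1/2}}+\|r^{-1/2}u\|_{L^2}+c\|u_\downarrow\|_{L^2}\lesssim\|u\|_c\lesssim\|u\|_{H^1}+c\|u_\downarrow\|_{L^2},\label{eq:norm}\\
 \bigl\|\bigl(|x|^{-1}\ast(u_1^\dagger u_2)\bigr)u_3\bigr\|_c\lesssim\|u_1\|_c\|u_2\|_c\|u_3\|_c,\label{eq:tri}\\
 \|\jb xu_c\|_{L^2}+\|\jb xu_c\|_{L^\infty}\lesssim1 .\label{eq:decay}
\end{gather}
\end{lemma}

\begin{proof}
In momentum variables, $|\D|-c^2\asymp\min\{|p|^2,c|p|\}$ and $|P^--\frac12(1-\beta)|\lesssim\min\{1,|p|/c\}$. Hence
\[
 \|u\|_c^2\asymp\int\min\{\jb p^2,c\jb p\}|\widehat u|^2\dd p+c^2\|u_\downarrow\|_{L^2}^2 .
\]
With Kato's inequality this gives \eqref{eq:norm}. The integral is comparable to the infimum of $\|v\|_{H^1}^2+c\|v'\|_{H^{1/2}}^2$ over $u=v+v'$. For $W=|x|^{-1}\ast(u_1^\dagger u_2)$, the Kato and Hardy--Littlewood--Sobolev inequalities give
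\[
 \|W\|_{L^\infty}+\|\nabla W\|_{L^3}\lesssim\|u_1\|_{H^{1/2}}\|u_2\|_{H^{1/2}}.
\]
So $W$ is a multiplier of $L^2$ and $H^1$, and by interpolation of $H^{1/2}$. This proves \eqref{eq:tri}.

The $L^\infty$ bound in \eqref{eq:decay} follows from the Sobolev inequality and the radial Sobolev inequality for $|u_c|$. For the $L^2$ bound, write $u_c=H^{-1}(V_cu_c)$. Here $V_c\lesssim\jb x^{-1}$, and the symbol $(\D(p)+\omega_c)/(c^2|p|^2+c^4-\omega_c^2)$ of $H^{-1}$ is uniformly bounded, together with its gradient.
\end{proof}

The group $e^{-\ii tH}$ preserves $\|\cdot\|_c$. By \eqref{eq:tri} and the usual contraction argument, \eqref{eq:DC} is locally well posed in $H^{1/2}$, and solutions continue as long as this norm stays bounded. Regularity in $H^1$ persists, so charge and energy are conserved, by approximation. If $u_*\in\cO_c$ and $\|u(t_0)-u_*\|_c\le\delta$ with $\delta$ small, Gronwall's inequality gives
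\begin{equation}\label{eq:short}
 \|u(t)-u_*\|_c+\|L(u-u_*)(t)\|_c\lesssim\delta\qquad\text{for }|t-t_0|\le2 .
\end{equation}
The same holds for solutions of \eqref{eq:lin}, with $u_*\in\cT_c$ and any $\delta$. The linearized flow conserves $\mathfrak q_c(\eta)$ and $\jb{\eta,u_c}_\R$.

The next lemma reduces stability to a bound on the negative energy.

\begin{lemma}\label{lem:coer}
For every $\eta\in H^{1/2}$,
\begin{equation}\label{eq:coer1}
 \dist_c(\eta,\cT_c)^2\lesssim|\mathfrak q_c(\eta)|+\jb{\eta,u_c}_\R^2+\|P^-\eta\|_c^2+c^{-2}\|\eta\|_c^2 .
\end{equation}
If $u$ is spherically symmetric, $u_*\in\cO_c$ and $\|u-u_*\|_c\le\delta\le1$, then
\begin{equation}\label{eq:coer2}
 \dist_c(u,\cO_c)^2\lesssim|\cS(u)-\cS(u_c)|+\bigl(\|u\|_{L^2}^2-1\bigr)^2+\|P^-(u-u_*)\|_c^2+c^{-2}\delta^2+\delta^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $v_0=u_c$, and let $v_1,\dots,v_6$ be the basis of $\cT_c$ in Proposition~\ref{prop:CGZ}. These vectors converge in $L^2$ to linearly independent limits, and $\|v_i\|_c+\|Hv_i\|_{L^2}\lesssim1$. Hence $\|P^-v_i\|_c\lesssim c^{-1}$, and the matrix $\jb{P^+v_i,v_l}_\R$ has a uniformly bounded inverse.

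Let $\eta'$ be the projection of $\eta$ onto $\cT_c^\perp$. Then $\mathfrak q_c(\eta')=\mathfrak q_c(\eta)$. Choose $a_i\in\R$ so that $\eta''=P^+(\eta'-\sum a_iv_i)$ is orthogonal to all $v_l$. We get
\[
 \|\eta'-\eta''\|_c\lesssim|\jb{\eta,u_c}_\R|+\|P^-\eta'\|_c\lesssim|\jb{\eta,u_c}_\R|+\|P^-\eta\|_c+c^{-1}\|\eta\|_c .
\]
Now $\mathfrak q_c(\eta'')\gtrsim\|\eta''\|_c^2$, and $\mathfrak q_c$ is uniformly bounded in $\|\cdot\|_c$. This bounds $\|\eta'\|_c^2$ by the right side of \eqref{eq:coer1}.

For \eqref{eq:coer2} we may assume $u_*=u_c$, after a rotation. Put $\eta=u-u_c$. Then
\[
 \cS(u)-\cS(u_c)=\mathfrak q_c(\eta)+O(\delta^3),\qquad \|u\|_{L^2}^2-1=2\jb{\eta,u_c}_\R+O(\delta^2).
\]
Let $v\in\cT_c$ be the point nearest to $\eta$ in $\|\cdot\|_c$. The parity map $u(x)\mapsto\beta u(-x)$ is an isometry that preserves $\cT_c$ and fixes $\eta$, so it fixes $v$. It changes the sign of $\partial_ju_c$. Hence $v$ is tangent to $\cO_c$, and $\dist_c(u_c+v,\cO_c)\lesssim\delta^2$. Now apply \eqref{eq:coer1}.
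\end{proof}

We turn to time frequencies. For $\mu\ge1$ put
\[
 \Pi_\mu:=\chi(\tau/\mu),\qquad I_\mu:=(1-\Pi_\mu)\partial_t^{-1}.
\]
These are convolutions with real, rapidly decaying kernels, whose $L^1$ norms are $O(1)$ and $O(\mu^{-1})$ respectively. Fix a partition of unity $\pi_j(\tau)=\pi_0(\tau-j)$, $j\in\mathbb Z$, with $0\le\pi_0\in C_c^\infty(-1,1)$. Define
\[
 \|d\|_X:=\|\jb\tau^{1/2}d\|_-+c\|d_\downarrow\|_-,\qquad
 \|S\|_Y:=\|\jb\tau^{1/2}S\|_+,\qquad
 \|R\|_Z^2:=\sum_j\jb j\|\pi_jR\|_{L^1L^2}^2 .
\]
With or without spatial weights, Plancherel's theorem gives
\begin{equation}\label{eq:diff}
 \|\jb\tau^{1/2}F\|^2\asymp\sum_j\jb j\|\pi_jF\|^2\asymp\|F\|^2+\int_{-1}^1\|\Delta_sF\|^2\frac{\dd s}{s^2}.
\end{equation}
If $V$ is real and bounded, and $d,F\in L^2L^2$ satisfy $(L+V)d=F$, then $d\in C(\R,L^2)$ and
\begin{equation}\label{eq:charge}
 \|d(t)\|_{L^2}^2=2\Im\int_{-\infty}^t\jb{d(s),F(s)}\dd s .
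\end{equation}

The negative energy will be measured by the multiplier
\[
 \cM(\tau):=|\tau|^{1/2}\bigl(1-\chi(2\tau/c^2)\bigr)\mathbf 1_{\tau<0}.
\]
Away from $s=0$, its kernel satisfies $|\check\cM(s)|\lesssim|s|^{-3/2}\jb{c^2s}^{-4}$. Hence
\begin{equation}\label{eq:kerM}
 \int|s|\jb s|\check\cM(s)|\dd s\lesssim c^{-1}.
\end{equation}
For $p=\cM$, $\Pi_\mu$ or $\pi_j$, commutators are estimated through
\begin{equation}\label{eq:comm}
 ([p,V]d)(t)=\int\check p(s)\bigl(V(t-s)-V(t)\bigr)d(t-s)\dd s .
\end{equation}

\begin{lemma}\label{lem:symbol}
If $y\in L^2(\R,H^{1/2})$ and $Ly\in L^2L^2$, then
\[
 \|\jb\tau^{1/2}y\|\lesssim\||H|^{1/2}y\|+\|Ly\|,\qquad
 \||H|^{1/2}P^-y\|\lesssim\|\cM y\|+c^{-1}\|Ly\| .
\]
\end{lemma}

\begin{proof}
Diagonalize $\ii\partial_t$ and $H$ together, and let $h$ be the spectral variable of $H$. Since $|h|\gtrsim1$, we have $\jb\tau\lesssim|h|+(\tau-h)^2$. On the range of $P^-$ we have $h\le-\frac32c^2$. If $\tau\le\frac23h$, then $\cM(\tau)^2\ge\frac23|h|$. Otherwise $|\tau-h|\ge|h|/3$, so that $|h|\lesssim c^{-2}(\tau-h)^2$.
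\end{proof}

In particular, in the situation of \eqref{eq:short},
\begin{equation}\label{eq:half}
 \bigl\|\jb\tau^{1/2}\bigl(\chi(t-t_0)(u-u_*)\bigr)\bigr\|\lesssim\delta .
\end{equation}

Extending a solution from a bounded interval to $\R$ will produce errors of the following kind. Let $J$ be an interval of length one. A function $R\in C(\R,L^2)$ is an \emph{edge term of size $a$ on $J$} if it is constant in $t$ on each side of $J$, and
\[
 \|R\|_{L^\infty L^2}^2+\int_{-1}^1\|\Delta_sR\|^2\frac{\dd s}{s^2}\lesssim a^2 .
\]

\begin{lemma}\label{lem:edge}
For such $R$ and every $\mu\ge1$,
\[
 \|(1-\Pi_\mu)R\|_Z+\|(1-\Pi_\mu)R\|+\|\cM R\|\lesssim a,\qquad
 \int_{\R\setminus J}\|\cM R(t)\|_{L^2}\dd t\lesssim\frac ac .
\]
\end{lemma}

\begin{proof}
Take $J=[0,1]$. Write $R=R_1+R_2$, where $R_2$ passes smoothly, inside $J$, from one constant value of $R$ to the other. Both $F=R_1$ and $F=\partial_tR_2$ are supported in $J$ and satisfy $\|\jb\tau^{1/2}F\|\lesssim a$. For such $F$,
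\[
 \|\pi_jF\|_{L^1L^2}\lesssim\|\jb t\pi_jF\|\lesssim\|\pi_jF\|+\|\pi_j'F\|+\|\pi_j(tF)\|,
\]
so $\|F\|_Z\lesssim a$. The first estimate follows, since $(1-\Pi_\mu)R_2=I_\mu\partial_tR_2$ and $\cM R_2=I_1\cM\partial_tR_2$.

For $t\notin J$ we have $\cM R(t)=\int\check\cM(s)(R(t-s)-R(t))\dd s$, and the integrand vanishes for $|s|<\dist(t,J)$. Integration in $t$ and \eqref{eq:kerM} give the second estimate.
\end{proof}

\section{Local smoothing and linear stability of ground states}\label{sec:lin}

Spinors in this section need not be symmetric. Fix $C_0\ge1$, on which the constants of this section may depend. A real radial Lipschitz function $V(t,x)$ is called \emph{$\gamma$-admissible} if its spectrum lies in $[-2,2]$ and
\begin{equation}\label{eq:adm}
 |V|\le\frac{C_0}{\jb x},\qquad
 \frac{\mathbf 1_{r\ge1}}{C_0r^2}\le-\partial_rV\le\frac{C_0}{\jb x^2},\qquad
 |\partial_tV|\le\frac{\gamma}{\jb x^2}.
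\end{equation}
By Newton's theorem and Proposition~\ref{prop:CGZ}, $V_c$ is $0$-admissible with $C_0$ independent of $c$.

The next proposition allows a source $e$ whose size is not known in advance. It will be the defect mentioned in the introduction. For Theorem~\ref{thm:lin} only the case $e=0$ is needed.

\begin{proposition}\label{prop:smooth}
There exist $\Lambda_*,\gamma_*>0$ such that the following holds for large $c$. Let $V$ be $\gamma_*$-admissible. Let $\jb\tau^{1/2}d\in L^2L^2$, let $d$ have spectrum in $\{|\tau|\ge\Lambda_*\}$, and suppose that
\[
 (L+V)d=S+R+e .
\]
Assume that $e\in L^2L^2$ vanishes for $r>2$, has spectrum in $[\Lambda_*,c^2]$, and satisfies
\begin{equation}\label{eq:obs}
 \|\pi_je\|\le C_0\bigl(\|\mathbf 1_{3<r<4}\nabla\pi_jd\|+\|\pi_jd\|_-+\|\pi_j(Ld-e)\|_-\bigr),\qquad j\in\mathbb Z .
\end{equation}
Then $\|d\|_X\lesssim\|S\|_Y+\|R\|_Z$.
\end{proposition}

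\begin{proof}
\emph{Step 1: one frequency band.}
Put $d_j=\pi_jd$, $R_j=\pi_jR$, $e_j=\pi_je$ and $S_j=\pi_jS-[\pi_j,V]d$. Then
\[
 (L+V)d_j=F:=S_j+R_j+e_j .
\]
All terms have spectrum in $[j-3,j+3]$, and the equation shows that $d_j\in L^2(\R,H^1)$. By \eqref{eq:comm},
\[
 \|[\pi_j,V]d\|_+\lesssim\gamma_*\sum_{|i-j|\le4}\|d_i\|_- .
\]
In view of \eqref{eq:diff}, for small $\gamma_*$ it is enough to prove
\begin{equation}\label{eq:band}
 \|d_j\|_-+c\jb j^{-1/2}\|(d_j)_\downarrow\|_-\lesssim\Sigma:=\|S_j\|_++\|R_j\|_{L^1L^2}.
\end{equation}
Fix $j$ with $|j|\ge\Lambda_*-1$, and write $d$ for $d_j$. Set
\[
 N_0=\|d\|_-,\quad N_1=\|\nabla d\|_-,\quad N_\infty=\|d\|_{L^\infty L^2},\quad E=\|e_j\|,\quad B=\Sigma+E .
\]
Bernstein's inequality in $t$ and \eqref{eq:charge} give
\begin{equation}\label{eq:Ninf}
 \|F\|+\|F\|_{L^\infty L^2}\lesssim B,\qquad N_\infty^2\lesssim BN_0+\Sigma^2 .
\end{equation}
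Let $z=\omega_c+j$ and $\nu=|z|-c^2$. Then
\begin{equation}\label{eq:frozen}
 (z-\D)d=G:=F-Vd-(\tau-j)d .
\end{equation}
On $d$, the operator $\tau-j$ has $L^2$ norm at most $1$, and it acts as a convolution whose kernel has bounded $L^1$ norm.

If $|j|\ge c^2/2$, the second term in \eqref{eq:band} is controlled by the first. If $|j|\le c^2/2$, the lower component of \eqref{eq:frozen} gives $c\|d_\downarrow\|_-\lesssim N_1+N_0+B$. So it remains to prove
\begin{equation}\label{eq:goal}
 N_0\lesssim\Sigma,\qquad\text{and}\qquad N_1+E\lesssim\jb j^{1/2}\Sigma\quad\text{if }|j|\le c^2/2 .
\end{equation}

Suppose first that $\nu\le-2(C_0+1)$. Then $e_j=0$ and $\|(z-\D)^{-1}\|\le1/(2C_0+2)$, so $\|d\|+\|G\|\lesssim\Sigma$. Also
\[
 c^2\|\nabla d\|^2=\|zd-G\|^2-c^4\|d\|^2\lesssim c^2\Sigma^2,
\]
and \eqref{eq:goal} follows. From now on let $\nu>-2(C_0+1)$, and put
\[
 \theta=c^2/|z|\le2,\qquad v=(\theta\jb\nu)^{1/2}\gtrsim1 .
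\]
If $z>0$, then $\nu=j-\lambda_c\ge\Lambda_*-1-\lambda_c$ is large.

\smallskip
\emph{Step 2: elliptic bounds.}
Let $\phi=1$ or $\phi=\jb x^{-1}$. We have $\D(\phi d)=z\phi d-\phi G-\ii c(\alpha\cdot\nabla\phi)d$. Take the squared $L^2_x$ norm and divide by $|z|$. The first and third terms are orthogonal, so at each time
\[
 \bigl|\theta\|\nabla(\phi d)\|_{L^2}^2-(1+\theta)\nu\|\phi d\|_{L^2}^2\bigr|
 \lesssim\|\phi d\|_{L^2}^2+\|\phi d\|_{L^2}\|\phi G\|_{L^2}+|z|^{-1}\|\phi G\|_{L^2}^2 .
\]
Since $|z|\gtrsim\jb\nu$, the two choices of $\phi$ give
\begin{equation}\label{eq:ell}
 \|d\|_{L^\infty H^1}\lesssim\theta^{-1}vN_\infty+B,\qquad
 \nu N_0^2\lesssim\theta N_1^2+N_0^2+B^2 .
\end{equation}

\smallskip
\emph{Step 3: a Morawetz identity.}
We use the vector fields $a_0=x/\jb x$ and $a_1=\psi(r)\widehat x$. Here $\psi$ is smooth and nondecreasing, $\psi=0$ for $r\le2$, and $\psi=1-1/r$ for $r\ge3$. For $a=a_0$ or $a_1$ let $A=a\cdot\nabla+\frac12\dv a$, which is skew-symmetric. Put $\Theta=\ii\partial_t+\omega_c$, so that $L=\Theta-\D$.

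The operator $A\D+\D A$ is skew-symmetric, and its commutator with $L$ is $-c^2[-\Delta,A]$. Moreover,
\[
 (A\D+\D A)d=2A\Theta d-2ALd+[\D,A]d .
\]
Pairing with $Ld$ over $\R\times\R^3$, we obtain
\[
 c^2\jb{d,[-\Delta,A]d}=-4\jb{Ld,A\Theta d}_\R-2\jb{Ld,[\D,A]d}_\R .
\]
Both sides involve only first order spatial derivatives of $d$, so this identity is justified by mollification in $x$. Insert $Ld=F-Vd$, and use
\[
 2\jb{Vd,A\Theta d}_\R=-\jb{d,(a\cdot\nabla V)\Theta d}_\R+\jb{Ad,\ii(\partial_tV)d}_\R .
\]
Recall that $\Theta=z+(\tau-j)$, and note that $|[\D,A]d|\lesssim c\jb x^{-1}(|\nabla d|+|d|)$. After division by $|z|$, \eqref{eq:adm} gives
\begin{equation}\label{eq:mor}
\begin{aligned}
 &\iint\Bigl(2\theta\sum_{i,l}\partial_ia^l\Re(\partial_id^\dagger\partial_ld)-\frac\theta2(\Delta\dv a)|d|^2+2\sgn(z)(a\cdot\nabla V)|d|^2\Bigr)\dd x\dd t\\
 &\qquad\lesssim\mathfrak E:=B(N_0+N_1)+\Sigma\|d\|_{L^\infty H^1}+c^{-1}\theta N_0(N_0+N_1).
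\end{aligned}
\end{equation}
For $a=a_1$ the factor $B$ can be replaced by $\Sigma$, because $a_1$ vanishes on the support of $e_j$. The two fields satisfy
\[
 \nabla a_0\ge\jb x^{-3},\quad-\Delta\dv a_0=15\jb x^{-7},\quad
 \nabla a_1\ge\mathbf 1_{r\ge3}r^{-2},\quad|\Delta\dv a_1|\lesssim\jb x^{-3}.
\]

Adding the two inequalities \eqref{eq:mor} gives $\theta N_1^2\lesssim\mathfrak E+N_0^2$. If $\nu$ exceeds a large constant, \eqref{eq:ell} absorbs the last term. If it does not, then $z<0$ and $\theta\asymp1$, provided $\Lambda_*$ and $c$ are large. In that case all terms on the left of \eqref{eq:mor} are nonnegative for $a=a_0$, and the lower bound on $-\partial_rV$ gives $N_0^2\lesssim\mathfrak E$. In both cases
\[
 \theta N_1^2+\jb\nu N_0^2\lesssim\mathfrak E+B^2 .
\]
Let $N=\theta N_1+vN_0$. Multiplying by $\theta$ and using \eqref{eq:ell} and \eqref{eq:Ninf}, we get
\[
 N^2\lesssim BN+B^2+\Sigma vN_\infty+c^{-1}N^2,\qquad vN_\infty^2\lesssim BN+v\Sigma^2 .
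\]
Therefore
\begin{equation}\label{eq:full}
 \theta N_1+vN_0+v^{1/2}N_\infty\lesssim B':=E+v^{1/2}\Sigma .
\end{equation}

\smallskip
\emph{Step 4: the unknown source.}
If $e_j\ne0$, then $\theta\asymp1$ and $v^2\asymp j\ge\Lambda_*-1$. By \eqref{eq:full} and \eqref{eq:ell},
\[
 N_1\lesssim B',\qquad N_0\lesssim B'/v,\qquad\|d\|_{L^\infty H^1}\lesssim v^{1/2}B'.
\]
Apply \eqref{eq:obs}, and then \eqref{eq:mor} with $a=a_1$ and $\Sigma$ in place of $B$. This gives
\[
 E^2\lesssim\|\mathbf 1_{3<r<4}\nabla d\|^2+N_0^2+\Sigma^2\lesssim(v^{-2}+c^{-1})B'^2+v^{1/2}\Sigma B'.
\]
For large $\Lambda_*$ and $c$ we conclude that $B'\lesssim v^{1/2}\Sigma$. This is also true if $e_j=0$. Now \eqref{eq:goal} follows from \eqref{eq:full}, since $\theta\asymp1$ and $v^2\asymp\jb j$ when $|j|\le c^2/2$.
\end{proof}

The following lemma converts local smoothing into a bound on the negative energy. The source at the final time may be much larger than the initial perturbation, but it has almost no effect on earlier times.

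\begin{lemma}\label{lem:neg}
Let $T\ge2$ and $c^{-1}\le\varrho\le1$, and let $V$ be $\varrho$-admissible. Suppose that $u\in C(\R,H^{1/2})$ is bounded and
\[
 (L+V)u=S_0+S+R^-+R^+ .
\]
Assume the following, for some $d$ with $\jb\tau^{1/2}d\in L^2L^2$ and some $u_+\in H^1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R^-$ is an edge term of size $\varepsilon$ on $[-1,0]$, and $R^+$ is one of size $\delta$ on $[T,T+1]$.
\item $S_0$ and $u-d$ lie in $L^\infty L^2$ and have spectrum in $\{|\tau|\le3c^2/8\}$.
\item $\|d\|_X\lesssim\delta$ and $\|S\|_Y\lesssim\varrho\delta$.
\item $\|u(t)-u_+\|_c\lesssim\delta\jb{t-T}$ on $\R$, and $\|L(u-u_+)(t)\|_{L^2}\lesssim\delta$ on $[T-1,T]$.
\end{enumerate}
Then $\|P^-(u(t_0)-u_+)\|_c\lesssim\varepsilon+\varrho^{1/2}\delta$ for some $t_0\in[T-1,T]$.
\end{lemma}

\begin{proof}
The multiplier $\cM$ vanishes for $\tau\ge-c^2/2$. By (b), $\cM u=\cM d$ and
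\[
 (L+V)\cM d=\cM S-[\cM,V]d+\cM R^-+\cM R^+ .
\]
We have $\|\cM d\|_-\lesssim\delta$. By \eqref{eq:kerM} and \eqref{eq:comm}, the first two terms on the right are $O(\varrho\delta)$ in $\|\cdot\|_+$. By Lemma~\ref{lem:edge}, the last two are $O(\varepsilon+\delta/c)$ in $L^1((-\infty,T),L^2)$. Hence \eqref{eq:charge} gives
\[
 \sup_{t\le T}\|\cM u(t)\|_{L^2}\lesssim\varepsilon+\varrho^{1/2}\delta .
\]
Let $\vartheta(t)=\chi(4(t-T)+2)$, which is supported in $(T-1,T)$, and put $y=\vartheta(u-u_+)$. Then $\cM y=\vartheta\cM u+[\cM,\vartheta](u-u_+)$. By (d) and \eqref{eq:kerM}, the commutator is $O(\delta/c)$ in $L^2L^2$. Also $\|Ly\|\lesssim\delta$. Lemma~\ref{lem:symbol} now gives $\||H|^{1/2}P^-y\|\lesssim\varepsilon+\varrho^{1/2}\delta$, which implies the claim.
\end{proof}

The antilinear map $u\mapsto\operatorname{diag}(\sigma_2,\sigma_2)\overline u$ commutes with $\D$ and reverses time. It preserves spherical symmetry and $\cO_c$, and it sends $u_c$ to a rotation of $u_c$. So both theorems need only be proved for $t\ge0$.

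\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $\varepsilon=\dist_c(\eta(0),\cT_c)$. The elements of $\cT_c$ are stationary, so we may assume $\varepsilon>0$. Suppose that $\dist_c(\eta(t),\cT_c)$ first reaches $\delta=K\varepsilon$ at a time $T>0$. For large $K$, \eqref{eq:short} gives $T\ge2$.

Let $\eta_-,\eta_+\in\cT_c$ be nearest to $\eta(0)$ and $\eta(T)$. Keep $\eta$ on $[0,T]$, and replace it outside by
\begin{equation}\label{eq:ext}
 \eta_-+\chi(4t)(\eta-\eta_-)\quad(t\le0),\qquad
 \eta_++\chi(4(t-T))(\eta-\eta_+)\quad(t\ge T).
\end{equation}
The new function satisfies $(L+V_c)\eta=-\cK\eta+R^-+R^+$. Conditions (a) and (d) of Lemma~\ref{lem:neg} follow from \eqref{eq:short} and \eqref{eq:half}.

The operator $\Pi_{c^2/8}$ has a real kernel, so it commutes with the real-linear map $\cK$. Put $d=(1-\Pi_{c^2/8})\eta$ and $R=(1-\Pi_{c^2/8})(R^-+R^+)$. Then
\[
 (L+V_c)d=-\cK d+R,\qquad\|R\|_Z+\|R\|\lesssim\delta .
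\]
We have $\jb\tau^{1/2}d\in L^2L^2$, by \eqref{eq:half} and because $\eta$ is constant on each side of $[-1,T+1]$. Since $(H-V_c)u_c=0$ and $u_c^\dagger\cK d$ is real,
\[
 \partial_t\Re(u_c^\dagger d)=-c\dv\Re(u_c^\dagger\alpha d)+\Im(u_c^\dagger R).
\]
Convolution with $|x|^{-2}$ maps $L^2$ to $L^6$. Using \eqref{eq:decay} and Hardy's inequality, we get $\|\partial_t\cK d\|_+\lesssim c\|d\|_-+\delta$. The spectrum of $d$ and $\cK d$ lies in $\{|\tau|\ge c^2/8\}$, so
\[
 \|\cK d\|_Y\lesssim c^{-1}\|\partial_t\cK d\|_+\lesssim c^{-1}(\|d\|_X+\delta).
\]
Proposition~\ref{prop:smooth} with $e=0$ gives $\|d\|_X\lesssim\delta$.

Apply Lemma~\ref{lem:neg} with $\varrho=c^{-1}$, $S=-\cK d$ and $S_0=-\cK(\eta-d)$. Then use \eqref{eq:coer1} for $\eta(t_0)-\eta_+$. The first two terms on its right side are conserved, so they are $O(\varepsilon^2)$. With \eqref{eq:short} we obtain
\[
 \delta\lesssim\dist_c(\eta(t_0),\cT_c)\lesssim\varepsilon+c^{-1/2}\delta .
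\]
This is impossible if $K$ and $c$ are large.

Finally, for the original solution \eqref{eq:short} gives $\|\eta(t+s)-\eta(t)\|_c\lesssim\dist_c(\eta(t),\cT_c)$ when $|s|\le1$. Hence the flow grows at most linearly in both time directions, and the statement on the spectrum follows.
\end{proof}

\section{Nonlinear stability of ground states}\label{sec:nonlin}

All spinors in this section are spherically symmetric. We first construct an approximate inverse of $L$ that preserves spatial decay. For $T\ge1$ and $a\ge0$ put
\begin{align*}
 \|v\|_{(a)}&:=\sup_{\rho\ge1}\rho^a\bigl(\|\mathbf 1_{\jb x\ge\rho}v\|_{L^\infty L^2}+T^{-1/2}\|\mathbf 1_{\jb x\ge\rho}v\|\bigr),\\
 \|F\|_\cA&:=\|F\|_{(2)}+\|\partial_tF\|_{(2)},\\
 \|w\|_{\cB_a}&:=c\|w_\downarrow\|_{(0)}+\sum_{i=0,1}\bigl(\|\partial_t^iw\|_{(a)}+\|r^{-1/2}\partial_t^iw\|_{(0)}\bigr).
\end{align*}
Summation over dyadic shells gives
\begin{equation}\label{eq:AY}
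 \|F\|_Y\lesssim T^{1/2}\|F\|_\cA .
\end{equation}

\begin{lemma}\label{lem:inverse}
Let $\Lambda$ be large, $c^2\ge100\Lambda$, and $P=\Pi_{c^2/16}-\Pi_{\Lambda/8}$. There are linear operators $\sG,\sE$, acting separately at each frequency $\tau$ and vanishing where $P(\tau)=0$, such that
\[
 L\sG F=PF-\sE F\qquad\text{whenever }\|F\|_+<\infty .
\]
They have the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\|\sG F\|\lesssim\Lambda^{-1/2}\|F\|_+$ and $\|\sG F\|_{\cB_1}\lesssim\Lambda^{-1/4}\|F\|_\cA$.
\item The function $e=\sE F$ lies in $L^2L^2$, vanishes for $r>2$, and has spectrum in $[\Lambda/8,c^2/8]$. It satisfies \eqref{eq:obs}, with an absolute constant, for every $d\in L^2L^2$ such that $Ld\in L^2L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: definition.}
For $\tau<0$ let $\sG=P(\tau)(\tau-H)^{-1}$ and $\sE=0$. On the support of $P$, the number $z=\omega_c+\tau$ satisfies $c^4-z^2\asymp c^2|\tau|$. The symbol of $(\tau-H)^{-1}$ is
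\[
 \frac{z+\D(p)}{z^2-c^4-c^2|p|^2}.
\]
This symbol and its $p$-gradient are $O(|\tau|^{-1})$, and its product with $|p|$ is $O(|\tau|^{-1/2})$. Hence
\begin{equation}\label{eq:closed}
 \|\jb x(\tau-H)^{-1}\jb x^{-1}\|_{L^2\to L^2}\lesssim|\tau|^{-1},\qquad
 \|\nabla(\tau-H)^{-1}\|_{L^2\to L^2}\lesssim|\tau|^{-1/2}.
\end{equation}

For $\tau>0$ in the support of $P$, put
\[
 n=2+(\tau-\lambda_c)/c^2\asymp1,\qquad k=\sqrt{n(\tau-\lambda_c)}\asymp\sqrt\tau\lesssim c .
\]
Identify a spinor $(4\pi)^{-1/2}r^{-1}(f,-\ii(\sigma\cdot\widehat x)g)^T$ with the pair $f,g\in L^2((0,\infty),\C^2)$. The equation $(\tau-H)(f,g)=(F_1,F_2)$ reads
\begin{equation}\label{eq:rad}
 (\tau-\lambda_c)f+c(g'+g/r)=F_1,\qquad c^2ng-c(f'-f/r)=F_2 .
\end{equation}
Eliminating $g$, we obtain
\begin{equation}\label{eq:scalar}
 f''+k^2f=nF_1-c^{-1}\widetilde F_2',\qquad\widetilde F_2(r):=F_2(r)-\int_r^\infty F_2(s)\frac{\dd s}s .
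\end{equation}
The solution of \eqref{eq:scalar} that decays at infinity is
\begin{equation}\label{eq:f0}
 f_0[F](r)=\int_r^\infty\Bigl(\frac nk\sin k(s-r)\,F_1(s)+\frac1c\cos k(s-r)\,\widetilde F_2(s)\Bigr)\dd s .
\end{equation}
It need not vanish at $r=0$. We correct it by setting
\[
 b=f_0[F](0),\qquad f=f_0[F]-b\chi(r)\cos kr,
\]
and we define $g$ by the second equation in \eqref{eq:rad}. The first equation then holds with $F_1-e_b$ in place of $F_1$, where
\[
 e_b:=\frac bn(\partial_r^2+k^2)(\chi\cos kr)=\frac bn(\chi''\cos kr-2k\chi'\sin kr).
\]
Put $\sG F=P(\tau)(f,g)$ and $\sE F=P(\tau)(e_b,0)$.

Hardy's inequality gives $\|\widetilde F_2\|_{L^2(\rho,\infty)}\lesssim\|F_2\|_{L^2(\rho,\infty)}$ for all $\rho\ge0$. It also gives $\|\int_r^\infty|\varphi|\|_{L^2}\le2\|r\varphi\|_{L^2}$ and, as $f(0)=0$, $\|f/r\|_{L^2}\le2\|f'\|_{L^2}$. Therefore
\begin{equation}\label{eq:fixedtau}
 k\|f\|_{L^2}+\|f'\|_{L^2}+\|f_0'\|_{L^2}+c\|g\|_{L^2}+k|b|\lesssim\|\jb rF\|_{L^2}.
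\end{equation}
The equation holds across $x=0$, because $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1$. The first bound in (1) follows from \eqref{eq:closed} and \eqref{eq:fixedtau}.

\smallskip
\emph{Step 2: bounds uniform in time.}
Let $q(\tau)$ be a symbol supported in the part of the support of $P$ where $|\tau|\asymp\mu$, with $|q^{(i)}|\lesssim\mu^{-i}$ for $i\le2$. Let $w$ be defined as $\sG F$, with $q$ in place of $P$. We claim that
\begin{equation}\label{eq:dyadic}
 \mu^{1/2}\|w\|_{(1)}+\|\nabla w\|_{(0)}\lesssim\|F\|_{(2)} .
\end{equation}
For $\tau<0$, each $\tau$-derivative of the resolvent gains a factor $\mu^{-1}$ in \eqref{eq:closed}. Two integrations by parts bound the $L^1$ norm of the time kernel, and give \eqref{eq:dyadic}.

For $\tau>0$, take $\phi\in C_c^\infty(\R)$ and $\rho>0$. Consider $q(\tau)$ times the convolution in $r\in\R$ with $\phi(r/\rho)e^{\pm\ii kr}$. Its symbol is $\rho\,q(\tau)\widehat\phi(\rho(p\mp k))$. We have $k'\asymp\mu^{-1/2}$ and $|k''|\lesssim\mu^{-3/2}$. With $\ell=\min\{\mu,\mu^{1/2}/\rho\}$, the $i$-th $\tau$-derivative of the symbol thus has $L^1_\tau$ norm $O(\rho\ell^{1-i})$ for $i\le2$, uniformly in $p$. By Plancherel's theorem in $r$, the time kernel has norm $O(\rho\ell\jb{\ell t}^{-2})$ on $L^2(\R)$. So this operator has norm $O(\rho)$ on both $L^\infty L^2$ and $L^2L^2$.

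The function $\mathbf 1_{r>0}\chi(r/\rho)$ is a sum of dilates of one such $\phi$, at the scales $2^{-i}\rho$. Using also the reflection $r\mapsto-r$, we see that the operators
\[
 \varphi\mapsto q(\tau)\int_r^\infty e^{\pm\ii k(s-r)}\varphi(s)\dd s,\qquad
 \varphi\mapsto\mathbf 1_{r\le2}\,q(\tau)\int_0^\infty e^{\pm\ii ks\pm\ii kr}\varphi(s)\dd s
\]
have norm $O(\rho)$ in these two spaces on functions supported in $\{s\le\rho\}$, $\rho\ge1$, for all choices of signs. Split $\varphi$ into dyadic shells. Only the shells at distance $\rho'\gtrsim\rho$ contribute to the region $\jb r\ge\rho$, and $\sum_{\rho'\gtrsim\rho}\rho'\cdot\rho'^{-2}\lesssim\rho^{-1}$. So both operators are bounded from $\|\cdot\|_{(2)}$ to $\|\cdot\|_{(1)}$.

Apart from the term $-\widetilde F_2/c$ in $f'$, the functions $kf$, $f'$ and $e_b$ are sums of such expressions, multiplied by bounded functions of $r$. Including the factor $q$ in these functions, we get
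\[
 \mu^{1/2}\|f\|_{(1)}+\|f'\|_{(1)}+\|e_b\|_{(0)}\lesssim\|F\|_{(2)} .
\]
The second equation in \eqref{eq:rad} gives $c\|g\|_{(1)}\lesssim\|F\|_{(2)}$. The first gives $\|g'+g/r\|_{(0)}\lesssim c^{-1}\mu^{1/2}\|F\|_{(2)}$. Since $\|\nabla w\|_{L^2}^2=\|f'\|_{L^2}^2+\|g'+g/r\|_{L^2}^2$ and $\mu\lesssim c^2$, this proves \eqref{eq:dyadic}.

By \eqref{eq:dyadic} and Hardy's inequality, $\|r^{-1/2}w\|_{(0)}\lesssim\mu^{-1/4}\|F\|_{(2)}$. The lower component of the equation gives $c\|w_\downarrow\|_{(0)}\lesssim\|F\|_{(2)}$. Applying the last bound to $\partial_tF$ and the symbol $\mu q/\tau$, we get $c\|w_\downarrow\|_{(0)}\lesssim\mu^{-1}\|\partial_tF\|_{(2)}$. Thus $\|w\|_{\cB_1}\lesssim\mu^{-1/4}\|F\|_\cA$. A dyadic decomposition of $P$ completes the proof of (1).

\smallskip
\emph{Step 3: proof of \eqref{eq:obs}.}
Fix $\tau>0$ in the support of $P$. At this frequency $e=(e_b,0)$ for some $b\in\C^2$. Write $d=(f,g)$ and $G=Ld-e$. For almost every $\tau$ we have $d\in H^1$, so $f(0)=0$. On $(0,4)$, the function
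\[
 y=f-b\chi\cos kr-f_0[\mathbf 1_{r<4}G]
\]
solves $y''+k^2y=0$. As $k$ is large, $k|y(0)|\lesssim\|y'\|_{L^2(3,4)}$. Since $\chi=0$ on $(3,4)$, \eqref{eq:fixedtau} gives
\[
 \|e_b\|_{L^2}\lesssim k|b|\lesssim\|f'\|_{L^2(3,4)}+\|G\|_{L^2(0,4)} .
\]
Multiply by $\pi_j(\tau)$ and take the $L^2$ norm in $\tau$.
\end{proof}

We now begin the proof of Theorem~\ref{thm:main}. The constants are chosen in the following order: a small radius $r_0<1$, then $K$ and $\Lambda$ large, then $\kappa$ and $\varepsilon_0$ small, and finally $c_0$ large. In particular, $\delta:=K\varepsilon$ is as small as we wish in terms of $r_0$ and $\Lambda$, and $\delta\le\varepsilon^{1/2}$.

If the theorem fails, the local theory provides a first time $T$ such that
\begin{equation}\label{eq:exit}
 \dist_c(u(T),\cO_c)=\delta,\qquad 2\le T\le\varepsilon^{-\kappa c^2}\le\delta^{-2\kappa c^2}.
\end{equation}
Let $u_-,u_+\in\cO_c$ be nearest to $u(0)$ and $u(T)$. Modify $u$ outside $[0,T]$ as in \eqref{eq:ext}, and keep the name $u$. Then $u=u_-$ for $t\le-1$ and $u=u_+$ for $t\ge T+1$. By \eqref{eq:short},
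\begin{equation}\label{eq:apriori}
 \dist_c(u(t),\cO_c)\lesssim\delta,\qquad\|u(t+s)-u(t)\|_c\lesssim\delta\jb s\qquad(t,s\in\R).
\end{equation}

We separate a slowly varying long range part from the potential. Define the symmetric real-bilinear maps
\begin{align*}
 \cV_0(v,v')(x)&:=\int\Bigl(\frac1{\max\{r,|y|\}}-\frac1{r_0}\Bigr)_+\Re(v^\dagger v')\dd y,\\
 \cV_1(v,v')(x)&:=-c\int_{|y|>\max\{r,r_0\}}|y|^{-2}\Re\bigl(v^\dagger(\alpha\cdot\widehat y)v'\bigr)\dd y,
\end{align*}
and put
\[
 \cV:=\cV_0+I_1\cV_1,\qquad\cN(v):=\cV(v,v)v .
\]
The profiles in \eqref{eq:gs} are real, so $\cV_1(u_*,u_*)=0$ for $u_*\in\cO_c$. We use the spatial norms
\[
 |v|_{\rm in}=\|\mathbf 1_{r<r_0}r^{-1/2}v\|_{L^2},\qquad
 |v|_0=\|(1+r^{-1/2})v\|_{L^2},\qquad
 |v|_1=|v|_0+c\|v_\downarrow\|_{L^2}.
\]
All three are $O(\|v\|_c)$ by \eqref{eq:norm}. Since $\alpha$ couples upper components only to lower ones,
\begin{equation}\label{eq:Vbounds}
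\begin{aligned}
 |\cV_0(v,v')|&\lesssim\mathbf 1_{r<r_0}|v|_{\rm in}\min\bigl\{|v'|_{\rm in},\ r^{-1/2}\|\jb y^{-1}v'\|_{L^2}\bigr\},\\
 |\cV_1(v,v')|&\le C(r_0)\jb x^{-2}|v|_1|v'|_1,\\
 |\cV_1(v,v')|&\le C(r_0)\jb x^{-1}|v|_1\bigl(\|\jb y^{-1}v'\|_{L^2}+c\|\jb y^{-1}v'_\downarrow\|_{L^2}\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:split}
There is a potential $V$, with $\partial_tV=\Pi_1\cV_1(u,u)$, such that
\begin{equation}\label{eq:split}
 (L+V)u=-\cN(u)+R^-+R^+ .
\end{equation}
It is $C(r_0)\delta$-admissible with an absolute constant $C_0$. The terms $R^\pm$ satisfy condition \textup{(a)} of Lemma~\ref{lem:neg}.
\end{lemma}

\begin{proof}
Let $R_0=Lu+V[u]u$. It is supported in $[-\frac12,0)\cup(T,T+\frac12]$. Near $t=0$, let $\eta$ be the difference between the unmodified solution and $u_-$, and let $\zeta=\chi(4t)$. For $t\le0$,
\[
 R_0=\ii\zeta'\eta+(\zeta^2-\zeta)\cC_2(\eta)+(\zeta^3-\zeta)\cC_3(\eta),
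\]
where $\cC_2,\cC_3$ are the quadratic and cubic parts of $V[u_-+\eta](u_-+\eta)$. Thus $\|R_0(t)\|_c\lesssim\varepsilon$ there.

For radial densities the Coulomb kernel is $1/\max\{r,|y|\}$, which is at most $|y|^{-1}$ and at most $(r|y|)^{-1/2}$. So the Coulomb trilinear map is bounded into $L^2$ when any one factor is measured in $L^2$ and the other two in $|\cdot|_0$. Taking differences and using \eqref{eq:half}, we see that $\mathbf 1_{t<0}R_0$ is an edge term of size $\varepsilon$. The same holds near $T$, with $\delta$ in place of $\varepsilon$.

Let $\phi=1/\max\{r,|y|,r_0\}$, and set
\[
 \psi(t,x)=2\int_0^t\!\int\phi\,\Im(u^\dagger R_0)\dd y\dd s,\qquad
 V_1=\int\phi|u|^2\dd y-\psi,\qquad V=\Pi_1V_1 .
\]
The continuity equation $\partial_t|u|^2+c\dv(u^\dagger\alpha u)=2\Im(u^\dagger R_0)$ gives $\partial_tV_1=\cV_1(u,u)$. Hence $V_1=V+I_1\cV_1(u,u)$, and
\[
 V[u]=V+\cV(u,u)+\psi .
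\]
So \eqref{eq:split} holds, where $R^-$ and $R^+$ are the parts of $R_0-\psi u$ in $\{t<0\}$ and $\{t>T\}$.

The function $\psi$ vanishes on $[0,T]$, and it is constant in time on each side of $[-1,T+1]$. By \eqref{eq:norm}, $\jb x(|\psi|+|\partial_t\psi|)$ is $O(\varepsilon)$ for $t<0$ and $O(\delta)$ for $t>T$, uniformly in $r_0$. With \eqref{eq:half}, this proves the claim on $R^\pm$.

Finally, $|V|\lesssim\jb x^{-1}$, and by \eqref{eq:apriori}
\[
 -\partial_rV=\frac{\mathbf 1_{r>r_0}}{r^2}\Bigl(\int_{|y|<r}|u_c|^2\dd y+O(\delta)\Bigr),\qquad
 |\partial_tV|\le\frac{C(r_0)\delta}{\jb x^2}.
\]
The integral is comparable to $\min\{r^3,1\}$ by Proposition~\ref{prop:CGZ}. This gives \eqref{eq:adm} when $\delta$ is small compared with $r_0^3$.
\end{proof}

Put $u_\Lambda=\Pi_\Lambda u$, $\Pi^\perp=1-\Pi_\Lambda$ and $\Gamma=[\Pi_\Lambda,V]u$. Then
\begin{equation}\label{eq:high}
 (L+V)\Pi^\perp u=\Gamma-\Pi^\perp\cN(u)+\Pi^\perp(R^-+R^+).
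\end{equation}
The spectrum of $\Gamma$ lies in $\{\Lambda-2\le|\tau|\le2\Lambda+2\}$. We now solve an approximate version of \eqref{eq:high}, regarding $u_\Lambda$, $V$ and $\Gamma$ as given.

\begin{lemma}\label{lem:analytic}
There exists $w$ with $\|w\|_{\cB_1}\le\delta^{1/2}$ such that
\begin{equation}\label{eq:fix}
 w=\sG F,\qquad F:=\Gamma-Vw-\Pi^\perp\cN(u_\Lambda+w).
\end{equation}
Moreover, $\|(1-\Pi_{c^2/16})F\|_Y\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $\|v\|_\cC=\sup_t(|v|_1+|\partial_tv|_0)$, so that $\|v\|_\cC\lesssim\|v\|_{\cB_0}\le\|v\|_{\cB_1}$. The operators $I_1$ and $\partial_tI_1$ are bounded on every $L^p_t$. So \eqref{eq:Vbounds} gives, for each $i\in\{1,2,3\}$,
\begin{equation}\label{eq:triA}
 \|\cV(v_1,v_2)v_3\|_\cA\le C(r_0)\|v_i\|_{\cB_0}\prod_{l\ne i}\|v_l\|_\cC .
\end{equation}
Define $\varsigma>0$ by $e^{\varsigma\Lambda}=\delta^{-1/8}$. For each of the norms $\mathcal X=\cA,\cB_a,\cC$, put
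\[
 [v]_{\mathcal X}:=\sum_{n\ge0}\frac{\varsigma^n}{n!}\|\partial_t^nv\|_{\mathcal X}.
\]
By the Leibniz rule, \eqref{eq:triA} holds for these analytic norms. So does the second bound of Lemma~\ref{lem:inverse}(1), because $\sG$ commutes with $\partial_t$. If $v$ has spectrum in $[-\mu,\mu]$, Bernstein's inequality gives $[v]_{\mathcal X}\le e^{\varsigma\mu}\|v\|_{\mathcal X}$.

By \eqref{eq:apriori}, $\|\partial_tu_\Lambda(t)\|_c\le C(\Lambda)\delta$. This bound carries a rapidly decaying factor outside $[-1,T+1]$, where $u$ is constant. The same is true of the bound $\jb x^2|\partial_tV|\le C(r_0)\delta$. Using \eqref{eq:comm}, we get
\[
 \|\partial_tu_\Lambda\|_{\cB_0}+\|\Gamma\|_\cA\le C(r_0,\Lambda)\delta .
\]
The functions $u_\Lambda$, $V$ and $\Gamma$ have spectrum in $[-3\Lambda,3\Lambda]$. Therefore, for small $\delta$,
\[
 [\partial_tu_\Lambda]_{\cB_0}+[\Gamma]_\cA\le C(r_0,\Lambda)\delta^{5/8},\qquad
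 [u_\Lambda]_\cC\lesssim1,\qquad[Vw]_\cA\lesssim[w]_{\cB_1}.
\]
Since $\Pi^\perp=I_\Lambda\partial_t$, \eqref{eq:triA} also gives $[\Pi^\perp\cN(u_\Lambda)]_\cA\le C(r_0,\Lambda)\delta^{5/8}$.

On the ball $[w]_{\cB_1}\le\delta^{1/2}$, the map $w\mapsto\sG F$ thus has Lipschitz constant at most $C(r_0)\Lambda^{-1/4}\le\frac12$. Its value at $0$ has norm at most $C(r_0,\Lambda)\delta^{5/8}\le\frac12\delta^{1/2}$. So it has a fixed point in the ball, and $[F]_\cA\le1$ at this point.

Let $\mu=c^2/16$. For every $n\ge0$ we have $1-\Pi_\mu=(1-\Pi_\mu)I_{\mu/2}^n\partial_t^n$. Hence, for an absolute constant $C_1$,
\[
 \|(1-\Pi_\mu)F\|_\cA\lesssim\Bigl(\frac{C_1}\mu\Bigr)^n\frac{n!}{\varsigma^n}\le\Bigl(\frac{C_1n}{\varsigma\mu}\Bigr)^n .
\]
Let $n$ be the integer part of $\varsigma\mu/(3C_1)$. The right side is then at most $e^{-n}\lesssim\delta^{2\kappa c^2}$, where
\[
 \kappa:=\frac1{768\,C_1\Lambda}.
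\]
By \eqref{eq:AY} and \eqref{eq:exit}, $\|(1-\Pi_\mu)F\|_Y\lesssim\delta^{\kappa c^2}$. This is at most $\delta$ once $\kappa c_0^2\ge1$.
\end{proof}

Define
\[
 U:=u_\Lambda+w,\qquad d:=u-U=\Pi^\perp u-w .
\]
The spectrum of $U$ lies in $\{|\tau|\le c^2/8\}$, and that of $d$ lies in $\{|\tau|\ge\Lambda/8\}$. Also $\jb\tau^{1/2}d\in L^2L^2$ and $Ld\in L^2L^2$. By \eqref{eq:apriori} and the boundedness of $u_c$, at all times
\begin{equation}\label{eq:Ubounds}
 |d|_1+|u-\Pi_1u|_1+|\partial_tU|_0\lesssim\delta^{1/2},\qquad|u|_{\rm in}+|U|_{\rm in}\lesssim r_0 .
\end{equation}

\begin{lemma}\label{lem:nl}
We have $\|\cN(u)-\cN(U)\|_Y\lesssim r_0\|d\|_X$.
\end{lemma}

\begin{proof}
Put $W=\cV(u+U,d)$ and $W'=\cV(U,U)$. Then $\cN(u)-\cN(U)=Wu+W'd$. For potentials we use the norms
\[
 \|W\|_*=\Bigl\|\sup_x(r\jb x)^{1/2}|W|\Bigr\|_{L^2_t},\qquad\|W\|_{**}=\sup_{t,x}\jb x^2|W| .
\]
They satisfy
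\begin{equation}\label{eq:prod}
 \|Wv\|_+\lesssim\min\bigl\{\|W\|_*\sup_t|v|_0,\ \|W\|_{**}\|v\|_-\bigr\}.
\end{equation}
From \eqref{eq:Vbounds}, \eqref{eq:Ubounds} and the vanishing of $\cV_1$ on ground states,
\begin{equation}\label{eq:W1}
 \|W\|_{**}+\|W'\|_{**}+\|\partial_tW'\|_{**}\lesssim r_0^2+C(r_0)\delta^{1/2}\lesssim r_0 .
\end{equation}

Let $|s|\le1$. Split $W=W_0+W_1$, where $W_0=\cV_0(2U+d,d)$ and $W_1=I_1\cV_1(u+U,d)$. In $\Delta_sW_0$ the difference falls on a factor $d$ or on $U$. So \eqref{eq:Vbounds} and \eqref{eq:Ubounds} give
\begin{equation}\label{eq:W2}
 \|W_0\|_*\lesssim r_0\|d\|_-,\qquad\|\Delta_sW_0\|_*\lesssim r_0\bigl(\|\Delta_sd\|_-+|s|\|d\|_-\bigr).
\end{equation}
In $W_1$, write $u+U=2\Pi_1u+v$, where $|v|_1\lesssim\delta^{1/2}$. The function $\cV_1(\Pi_1u,d)$ has spectrum in $\{|\tau|\ge\Lambda/10\}$, and there $I_1=I_{\Lambda/20}$. The operator $\Delta_sI_\mu$ is a convolution with norm $O(\min\{|s|,\mu^{-1}\})$. The last line of \eqref{eq:Vbounds} therefore gives
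\begin{equation}\label{eq:W3}
 \|W_1\|_*+\Bigl(\int_{-1}^1\|\Delta_sW_1\|_*^2\frac{\dd s}{s^2}\Bigr)^{1/2}\le C(r_0)\bigl(\Lambda^{-1/2}+\delta^{1/2}\bigr)\|d\|_X\le r_0\|d\|_X .
\end{equation}
Finally,
\[
 \Delta_s(Wu+W'd)=(\Delta_sW)\,u(\cdot+s)+W\Delta_sU+(W+W')\Delta_sd+(\Delta_sW')\,d(\cdot+s).
\]
Use the first bound in \eqref{eq:prod} for the first two terms, and the second bound for the other two. The lemma follows from \eqref{eq:W1}--\eqref{eq:W3} and \eqref{eq:diff}.
\end{proof}

The next bound does not depend on $T$. It says that $d$ behaves like radiation of finite energy.

\begin{lemma}\label{lem:rad}
We have $\|d\|_X\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $F$ be as in \eqref{eq:fix}, and put $e=\sE F$. Then $Lw=PF-e$. The multiplier $\Pi_{\Lambda/8}$ annihilates $\Gamma$ and the range of $\Pi^\perp$. Subtracting the equation for $w$ from \eqref{eq:high}, we obtain
\[
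 (L+V)d=S+\Pi^\perp(R^-+R^+)+e,
\]
where
\[
 S=-\Pi^\perp\bigl(\cN(u)-\cN(U)\bigr)+(1-\Pi_{c^2/16})F-\Pi_{\Lambda/8}(Vw).
\]
Lemmas~\ref{lem:nl} and~\ref{lem:analytic} control the first two terms of $S$.

For the third, let $w_0=\Pi_{\Lambda/3}w$. Since $V$ has spectrum in $[-2,2]$,
\[
 \Pi_{\Lambda/8}(Vw)=\Pi_{\Lambda/8}(Vw_0),\qquad[\Pi_{\Lambda/3},V]\Pi^\perp u=0 .
\]
Applying $\Pi_{\Lambda/3}$ to \eqref{eq:fix} thus gives
\[
 w_0=-\sG\,\Pi_{\Lambda/3}(Vw)=-\sG\bigl(Vw_0-[\Pi_{\Lambda/3},V]d\bigr).
\]
By Lemma~\ref{lem:inverse}(1) and \eqref{eq:comm}, $\|w_0\|\lesssim\Lambda^{-1/2}(\|w_0\|+C(r_0)\delta\|d\|_-)$. As $\|w_0\|$ is finite, it is at most $C(r_0)\delta\|d\|_-$. Hence
\[
 \|\Pi_{\Lambda/8}(Vw)\|_Y\lesssim\Lambda^{1/2}\|w_0\|\lesssim r_0\|d\|_X .
\]
Altogether $\|S\|_Y\lesssim r_0\|d\|_X+\delta$.

By Lemma~\ref{lem:edge}, $\|\Pi^\perp(R^-+R^+)\|_Z\lesssim\delta$. Take $\Lambda\ge8\Lambda_*$. Then Lemmas~\ref{lem:inverse}(2) and~\ref{lem:split} show that Proposition~\ref{prop:smooth} applies. It gives $\|d\|_X\lesssim r_0\|d\|_X+\delta$, and the claim follows for small $r_0$.
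\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:neg} to \eqref{eq:split}, with
\[
 S_0=-\cN(U),\qquad S=\cN(U)-\cN(u),\qquad\varrho=r_0 .
\]
Condition (a) is part of Lemma~\ref{lem:split}. Condition (b) holds because $\cN$ is cubic and $U$ has spectrum in $\{|\tau|\le c^2/8\}$. Condition (c) follows from Lemmas~\ref{lem:nl} and~\ref{lem:rad}, and (d) from \eqref{eq:apriori} and \eqref{eq:short}. We obtain $t_0\in[T-1,T]$ such that
\[
 \|P^-(u(t_0)-u_+)\|_c\lesssim\varepsilon+r_0^{1/2}\delta .
\]
By conservation of charge and energy, and since $u_-$ is a critical point of $\cS$,
\[
 |\cS(u(t_0))-\cS(u_c)|+\bigl(\|u(t_0)\|_{L^2}^2-1\bigr)^2\lesssim\varepsilon^2 .
\]
Now \eqref{eq:short} and \eqref{eq:coer2} give
\[
 \delta=\dist_c(u(T),\cO_c)\le C_*\Bigl(\varepsilon+\bigl(r_0^{1/2}+c^{-1}+\delta^{1/2}\bigr)\delta\Bigr).
\]
The constant $C_*$ does not depend on $r_0$, $K$, $\Lambda$, $\varepsilon$, $T$ or $c$. In the order fixed above, we can therefore arrange that
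\[
 C_*r_0^{1/2}\le\tfrac14,\qquad K\ge4C_*,\qquad C_*(c^{-1}+\delta^{1/2})\le\tfrac14 .
\]
This gives $\delta\le\frac34\delta$, a contradiction. So no time $T$ as in \eqref{eq:exit} exists.
\end{proof}

\end{document}
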